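# Delayed echo back-reaction on inspirals into exotic compact objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reflecting surface just outside a would-be horizon returns gravitational waves to an inspiraling body after a delay $\tau$. Existing forecasts treat the returning radiation as stationary. This fails for extreme-mass-ratio binaries in the band of ground-based detectors, where $\beta=\dot\omega\tau^2$ passes through unity. We derive the delay equation that replaces the stationary flux and solve it, for weak coupling, at any $\beta$. The leading secular effect of the surface is proportional to $\sum_n x^{2n-2}\sin(n^2\beta)/n^2$, where $x$ is the round-trip amplitude factor. It takes both signs, stays bounded, and tends to Riemann's non-differentiable function for a nearly perfect mirror. We also obtain the waveform in closed form, and prove a lower bound on the signal-to-noise ratio left after subtracting any smooth chirp. This gives a detection threshold for the reflectivity that no choice of black hole parameters can spoil.

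## I. Introduction

The LIGO-Virgo-KAGRA catalog now holds more than two hundred compact binary candidates [1]. Most of their members are interpreted as black holes (BHs), and whether they have horizons has become an observational question.

An exotic compact object (ECO) is commonly modeled by a Kerr exterior with a surface of reflectivity $\mathcal R$ slightly outside the would-be horizon [2]. The surface and the potential barrier form a cavity, which produces echoes after a merger [3]. The cavity also acts on the orbit before the merger. Zhong et al. [4] evolved extreme-mass-ratio binaries (EMRBs) with the corresponding Teukolsky fluxes. They found numerically that ground-based detectors can recognize reflectivities above about 0.5, and checked on a grid of mass ratios and spins that a BH does not mimic the signal.

Other forecasts either multiply the horizon flux by $1-|\mathcal R|^2$ [5,6], or, like Ref. [4], compute the flux of an eternal circular orbit and sweep it in frequency [7–9]. The closest work is that of Sago and Tanaka [8,9]. They showed that the stationary flux equals the BH flux on frequency average. They identified a secular effect of second order, proportional to $x^2/(1-x^2)$, and an oscillating phase. They also proposed to search for the latter in the dependence of the match on coalescence time.

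Cardoso and Duque [10] showed in a scalar model that the cavity often has no time to become stationary. They left open how to include the trapped radiation in the orbital evolution. The resonant excitation of a single internal mode has been treated recently [11], and the response of an optical cavity to a prescribed frequency sweep is well known [12]. In the present problem all the cavity modes take part, and they act back on the sweep.

We solve this problem for weak coupling. The results are:

1. The inspiral forgets its history and follows a unique modulated chirp, which a convergent iteration gives to all orders in the reflectivity.
2. Its mean energy loss has a closed form, of which the secular term of Ref. [8] is the limit $\beta\to0$.
3. A computable part of the signal is missed by every smooth template.

Section II introduces the sources. Section III derives the evolution and the waveform, Sec. IV treats the mean flux and detectability, and Sec. V concludes. We set $G=c=1$, and these letters are then free for other use. All numbers quoted are evaluations of closed formulas.

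## II. EMRBs

A body of mass $qM$ follows a quasi-circular equatorial orbit, with phase $\phi$ and frequency $\Omega$, around an object of mass $M$ and dimensionless spin $\chi$. The dominant wave frequency is $\omega=2\Omega=2\pi f$. The surface is fixed at tortoise coordinate $r_0^*<0$, and the round-trip time is

$$\tau=2|r_0^*|\simeq 2M\Big(1+\frac1{\sqrt{1-\chi^2}}\Big)\ln\frac{r_+}{r_0-r_+}.$$

Let $F$ be the total flux for a BH and $F^H_{22}$ its horizon flux in the $l=|m|=2$ channel. The two parameters of the problem, with their leading post-Newtonian values for $\chi\neq0$ [13], are

$$\eta=\frac{|F^H_{22}|}{F}\simeq\frac{|\chi|(1+3\chi^2)}4v^5,\qquad 
\beta=\dot\omega_{\rm BH}\tau^2\simeq\frac{192}5\,q\,v^{11}\frac{\tau^2}{M^2},\tag{1}$$

where $v^3=M\Omega$. The post-Newtonian forms are used only for estimates.

Take the $1.4+140\,M_\odot$ binary of Ref. [4], with $\chi=0.9$. The surface used there has $\tau=100M$. A Planck-scale surface, $(r_0-r_+)/r_+=10^{-40}$, has $\tau\simeq607M$.

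| $f$ | $\eta$ | $\beta$ for $\tau=100M$ | $\beta$ for $\tau=607M$ |
|---|---|---|---|
| 10 Hz | 0.0013 | 0.003 | 0.11 |
| 20 Hz | 0.0041 | 0.04 | 1.4 |
| 40 Hz | 0.013 | 0.5 | 18 |

After $n$ round trips a wave has slipped in phase by $n^2\beta/2$ relative to a stationary wave. It survives about $1/(1-|\mathcal R|)$ round trips, so stationarity requires $\beta\ll(1-|\mathcal R|)^2$. At $|\mathcal R|=0.9$ this fails in the band for both surfaces. We therefore work in the limit

$$\varepsilon=M/\tau\to0,\qquad q/\varepsilon^2\ \text{fixed},\tag{2}$$

which keeps $\beta$ finite. The inspiral then lasts $O(1/\varepsilon)$ round trips.

## III. Waveforms and orbital evolution

Consider the $l=|m|=2$ channel with the equatorial parity of the source. We use time dependence $e^{-i\omega t}$, and normalize all amplitudes, including $\mathcal R$, by energy flux, as in Refs. [7,8]. Let $p=\omega-2\Omega_H$, where $\Omega_H$ is the horizon frequency, and let $\sigma={\rm sign}\,p$.

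Around a BH the body emits $z_\infty e^{-2i\phi}$ to infinity and $z_He^{-2i\phi}$ to the horizon, with $F^H_{22}=\sigma|z_H|^2$. A wave of amplitude $a$ arriving from the horizon side is transmitted with coefficient $\mathcal T_{\rm BH}$ and reflected with coefficient $\mathcal R_{\rm BH}$. These satisfy $|\mathcal T_{\rm BH}|^2=\sigma(1-|\mathcal R_{\rm BH}|^2)$ [14]. In the presence of such a wave, the body loses energy in this channel at the rate

$$|z_\infty e^{-2i\phi}+\mathcal T_{\rm BH}a|^2+\sigma|z_He^{-2i\phi}+\mathcal R_{\rm BH}a|^2-\sigma|a|^2
=|z_\infty|^2+\sigma|z_H|^2+2\,{\rm Re}\,(Ye^{2i\phi}a),\tag{3}$$

where $Y=\bar z_\infty\mathcal T_{\rm BH}+\sigma\bar z_H\mathcal R_{\rm BH}$.

The modulus of $Y$ follows by comparing advanced and retarded fields, in the manner of Gal'tsov [15]. The reflection $(t,\phi)\to(-t,-\phi)$ preserves the metric and the orbit. The advanced field therefore has incoming amplitudes $\tilde z$ with the same moduli as $z=(z_\infty,z_H)$. Advanced minus retarded is a free wave, so the scattering matrix obeys $\mathsf S\tilde z=-z$. Flux conservation reads $\mathsf S^\dagger J\mathsf S=J$, with $J={\rm diag}(1,\sigma)$. Hence $\mathsf S^\dagger Jz=-J\tilde z$. The horizon component of the left side is $\bar Y$, so $|Y|=|z_H|$.

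The boundary condition multiplies the ingoing wave by $\mathcal Re^{ip\tau}$. In the time domain this is

$$a(t)=\mathcal Re^{-2i\Omega_H\tau}\big[z_He^{-2i\phi(t-\tau)}+\mathcal R_{\rm BH}\,a(t-\tau)\big].$$

Introduce

$$s=t/\tau,\qquad\Phi=2(\phi-\Omega_Ht),\qquad\nu=\Phi'=p\tau,\qquad\Theta_n(s)=\Phi(s)-\Phi(s-n),$$

where a prime is $d/ds$. Iterating the boundary condition and inserting the result in Eq. (3) gives the evolution equation

$$\Phi''=\beta\,(1+N)+O(\varepsilon),\qquad N=2\,{\rm Re}\sum_{n\ge1}g_ne^{i\Theta_n}.\tag{4}$$

Here

$$g_n=g\,(\mathcal R\mathcal R_{\rm BH})^{n-1},\qquad g=\mathcal RYz_H/F,\qquad|g|=\eta|\mathcal R|,\qquad x=|\mathcal R\mathcal R_{\rm BH}|.$$

The coefficients are functions of the slow variable $w=M\omega=2M\Omega_H+\varepsilon\nu$. Replacing $\Theta_n$ by $n\nu$ recovers the stationary flux. We work on a closed band of $w$ below the last stable orbit. On it we assume that $\beta>0$, that $\beta$, $g$ and $\mathcal R\mathcal R_{\rm BH}$ are Lipschitz, and that $x<1$. The reflectivity may depend on frequency.

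The remainder in Eq. (4) has three sources.

- A wave that has made $n$ round trips has a frequency lower by $O(n\varepsilon/M)$. Evaluating all coefficients at the present frequency costs a relative error $O(n^2\varepsilon)$ in the $n$th term. This is summable because $x<1$.
- The radial force of the returning wave shifts $\Omega$ by $O(q/M)$ and varies on the time $\tau$. It changes $\Phi''$ by $O(q\tau/M)=O(\varepsilon)$.
- The usual post-adiabatic terms, including the drift of $M$ and $\chi$, contribute $O(\varepsilon)$ or less.

Equation (4) is thus a leading-order result of BH perturbation theory. Results 1 and 2 below are theorems about its solutions.

To solve it, first freeze $w$ and drop the remainder. We have $|N|\le G$, where

$$G=\frac{2|g|}{1-x}.$$

If $G<1$, then $\Phi''$ lies between $A_\pm=\beta(1\pm G)>0$. The frequency $\nu$ can then serve as the independent variable, and we write $\Phi''=A(\nu)$. The substitution $\xi=\nu(s)-\nu(s')$ gives

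$$n\nu-\Theta_n=\int_{s-n}^s[\nu(s)-\nu(s')]\,ds'=\int_0^{\xi_n}\frac{\xi\,d\xi}{A(\nu-\xi)},\qquad\text{where}\quad\int_0^{\xi_n}\frac{d\xi}{A(\nu-\xi)}=n .$$

Equivalently, $\Theta_n=n\nu-D_n[A]$, with

$$D_n[A](\nu)=\max_{X\ge0}\Big\{nX-\int_0^X\frac{(X-\xi)\,d\xi}{A(\nu-\xi)}\Big\}.\tag{5}$$

Indeed, the bracket is concave and is stationary at $X=\xi_n$. The frozen delay equation has become a fixed-point problem with no derivatives:

$$A=\mathcal M_w[A]\equiv\beta\Big(1+2\,{\rm Re}\sum_ng_n\,e^{i(n\nu-D_n[A])}\Big).\tag{6}$$

**Result 1.** *Suppose that throughout the band $G<1$ and*

$$L\equiv\beta|g|\,\frac{1+x}{(1-x)^3}\Big(\frac{1+G}{1-G}\Big)^2<1 .\tag{7}$$

*Then Eq. (6) has a unique continuous $2\pi$-periodic solution $A_w$, and iteration from $A=\beta$ converges to it with ratio $L$. Whatever its history, every solution of Eq. (4) satisfies*

$$\Phi''=A_w(\nu)+O(\varepsilon)$$

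*after $O(\ln^2\varepsilon)$ round trips in the band. The time between two later frequencies is $\int\tau^2d\omega/b+O(\tau)$, where*

$$\frac1{b(w)}=\frac1{2\pi}\int_0^{2\pi}\frac{d\nu}{A_w(\nu)}.\tag{8}$$

*Proof.* The map $\mathcal M_w$ preserves the set of continuous periodic functions with values in $[A_-,A_+]$. For any two functions with values in this range, the maximizers in Eq. (5) are at most $nA_+$. Therefore

$$|D_n[A]-D_n[\tilde A]|(\nu)\le\frac{n^2A_+^2}{2A_-^2}\,\sup_{[\nu-nA_+,\,\nu]}|A-\tilde A| .\tag{9}$$

Since $\sum n^2|g_n|=|g|(1+x)/(1-x)^3$, the map is a contraction with constant $L$. This gives existence, uniqueness and convergence. It also shows that $A_w$ is Lipschitz in $w$.

Now let $A(\nu)$ be the value of $\Phi''$ on a true inspiral, and put $\delta(\nu)=|A(\nu)-A_{w(\nu)}(\nu)|$. Choose $n_*=O(|\ln\varepsilon|)$ so that the terms with $n>n_*$ sum to $O(\varepsilon)$. For $n\le n_*$, the functional $D_n$ involves an interval of $\nu$ of length at most $Kn$, with $K$ a constant. On it $w$ changes by $O(n\varepsilon)$, and $A$ stays within $o(1)$ of $[A_-,A_+]$. Equation (9) then gives, for some $L_1<1$,

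$$\delta(\nu)\le L_1\sup_{[\nu-Kn_*,\,\nu]}\delta+O(\varepsilon).$$

The last term collects the remainder of Eq. (4), the tail $n>n_*$, and $\sum n^2|g_n|\,O(n\varepsilon)$. Iterating $O(|\ln\varepsilon|)$ times gives $\delta=O(\varepsilon)$. Each period of $\nu$ then takes a time $2\pi/b+O(\varepsilon)$ in $s$, and there are $O(1/\varepsilon)$ periods. ∎

Each further $(l,m)$ channel adds to $N$ a sum of the same form, with $\Theta_n$ replaced by $m\Theta_n/2$. The proof carries over to finitely many channels. The period becomes $4\pi$, and the contributions add in $G$ and, with weights $m/2$, in $L$. We keep the channel that dominates the horizon flux.

We turn to the waveform. On a window of a fixed number of round trips, $\nu'=A_w(\nu)+O(\varepsilon)$, so $\nu$ gains $2\pi$ in each time $2\pi/b$. Up to $o(1)$,

$$\Phi={\rm const}+\frac{y^2}{2b}+u(y),\qquad y=bs+{\rm const},$$

where $u$ is $C^2$, $2\pi$-periodic and of zero mean. It follows that $\Theta_n=ny-n^2b/2+u(y)-u(y-nb)$.

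The amplitude at infinity is $z_\infty e^{-2i\phi}+\mathcal T_{\rm BH}a$. It equals a smooth carrier, with locally quadratic phase, multiplied by

$$U(y)=e^{-iu(y)}\Big(1+\sum_{n\ge1}\mu_ne^{i\Theta_n}\Big)=\sum_{k\in\mathbb Z}U_ke^{iky},\qquad
\mu_n=\frac{\mathcal R\mathcal T_{\rm BH}z_H}{z_\infty}(\mathcal R\mathcal R_{\rm BH})^{n-1}.\tag{10}$$

Since $U$ is $C^2$, $\sum|U_k|$ is finite. To first order in $g$, Eq. (4) reads $\beta u_{yy}=N$, and so

$$u=-2\,{\rm Re}\sum_n\frac{g_n}{n^2\beta}\,e^{i(ny-n^2\beta/2)} .$$

The identity $e^{iky}e^{-iy^2/2b}=e^{ik^2b/2}e^{-i(y-kb)^2/2b}$ shows that the $k$th term of Eq. (10) is the carrier delayed by $k\tau$. To first order in $g$ and $\mu_1$, the frequency-domain waveform is therefore

$$\tilde h=\tilde h_c\Big[1+\sum_{n\ge1}\Big(\mu_n+\frac{ig_n}{n^2\beta}\Big)e^{inp\tau}+\sum_{n\ge1}\frac{i\bar g_n}{n^2\beta}\,e^{in^2\beta}e^{-inp\tau}\Big].\tag{11}$$

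The carrier $\tilde h_c$ has chirp rate $b/\tau^2$. The $\mu_n$ are the ordinary echoes that leak through the barrier. The other terms are delayed and advanced copies of the inspiral, made by the modulation of the orbit. The advanced copies are upper sidebands and do not violate causality. Stationary fluxes give these copies the right size, but phases that are wrong by $\pm n^2\beta/2$.

## IV. Energy fluxes

The time-averaged energy loss of the orbit is $Fb/\beta$, and the phase $\Psi$ of the carrier obeys $d^2\Psi/d\omega^2=\tau^2/b$. Both are fixed by the mean chirp rate $b$.

**Result 2.** *The mean chirp rate is*

$$b=\beta-2\eta^2|\mathcal R|^2S_x(\beta)+\Delta,\qquad 
S_x(\beta)=\sum_{n\ge1}x^{2n-2}\,\frac{\sin(n^2\beta)}{n^2},\tag{12}$$

*with the following two bounds on $\Delta$.*

*(a) For $x\le x_0<1$ and $0<\beta\le\beta_0$, one has $\Delta=O(\beta|g|^3)$ as $g\to0$. The constant depends only on $x_0$ and $\beta_0$.*

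*(b) Let $\Lambda=1-\ln(1-x)$. There are absolute constants $c,C>0$ such that, if $G\le1/2$ and $|g|\Lambda\le c\beta$, then for every solution of Eq. (4)*

$$|\Delta|\le C|g|^2G\,(1+\Lambda/\beta).$$

*In (b), condition (7) is not needed. There $b$ means any limit of the average of $\Phi''$ over $\ell$ round trips in the interior of the band, as first $\varepsilon\to0$ and then $\ell\to\infty$.*

Part (a) is uniform down to the stationary regime. Part (b) is uniform for large $\beta$ and for $x$ close to 1. The two proofs are independent, so they also check each other.

*Proof of (a).* Result 1 applies for small $g$. Write $A_w=\beta(1+N)$. Since $D_n[\beta]=n^2\beta/2$, the contraction gives $N=N_1+O(|g|^2)$, with

$$N_1=2\,{\rm Re}\sum_ng_ne^{i(n\nu-n^2\beta/2)}.$$

The maximizer in Eq. (5) is $n\beta(1+O(G))$, and the bracket has second derivative $O(1/\beta)$. Evaluating it at $X=n\beta$ gives

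$$D_n=\frac{n^2\beta}2+\frac1\beta\int_0^{n\beta}(n\beta-\xi)\,N_1(\nu-\xi)\,d\xi+O(\beta n^2|g|^2).$$

Insert this in Eq. (6), expand the exponential, and average over $\nu$. In the $n$th term only the harmonic $e^{-in\nu}$ of $N_1$ survives. Up to $O(|g|^3)$,

$$\langle N\rangle_\nu=\sum_n\frac{2|g_n|^2}\beta\int_0^{n\beta}(n\beta-\xi)\sin n\xi\,d\xi=2\sum_n|g_n|^2\Big(1-\frac{\sin n^2\beta}{n^2\beta}\Big),$$

and $\langle N^2\rangle_\nu=2\sum|g_n|^2$. By Eq. (8), $\beta/b=1-\langle N\rangle_\nu+\langle N^2\rangle_\nu+O(|g|^3)$. This is Eq. (12). ∎

*Proof of (b).* Equation (4) bounds $\Phi''$, and subtracting $2\pi ks$ from $\Phi$, with $k$ an integer, does not change $N$. By the Arzelà–Ascoli theorem, suitably normalized translates of the inspiral converge along subsequences, as $\varepsilon\to0$, to solutions of $\Phi''=\beta(1+N)$ on the whole line with frozen coefficients. It suffices to treat these.

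Below, $\langle\cdot\rangle$ is an average over an interval of length $\ell$. We drop boundary terms that are $O(1/\ell)$ uniformly in the solution. All other implied constants are absolute. We use

$$e^{i\theta}=\Big(\frac{e^{i\theta}}{i\theta'}\Big)'+\frac{\theta''e^{i\theta}}{i\theta'^2},\tag{13}$$

together with $\Theta_n'\ge n\beta/2$, $\;\Theta_n''=\beta[N(s)-N(s-n)]$, $\;|\Theta_n''|\le2\beta G$ and $\sum x^{j-1}/j\le\Lambda$.

First, $\Theta_n'-n\beta=\beta\int_{s-n}^sN$. Applying Eq. (13) to each term of $N$ gives

$$|\Theta_n'-n\beta|\le2\beta\sum_j|g_j|\Big(\frac4{j\beta}+\frac{8nG}{j^2\beta}\Big)=O(|g|\Lambda+n|g|G).\tag{14}$$

Next, apply Eq. (13) to $\beta\langle N\rangle$, and use Eq. (14) to replace $\Theta_n'^{-2}$ by $(n\beta)^{-2}$:

$$\langle\Phi''\rangle-\beta=2\,{\rm Im}\sum_n\frac{g_n}{n^2}\Big\langle e^{i\Theta_n(s)}\,[N(s)-N(s-n)]\Big\rangle+O(|g|^2G\Lambda/\beta).\tag{15}$$

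Put $n_0=c\beta/(|g|G)$, which is at least 1. The terms with $n>n_0$ sum to $O(|g|G/n_0)=O(|g|^2G^2/\beta)$.

For $n\le n_0$, expand $N$. This produces phases $\theta=\Theta_n(s)\pm\Theta_j(s-k)$, with $k=0$ or $k=n$, and $|\theta''|\le4\beta G$. Suppose that $n\pm j\ne0$. Since $n+j\le2n+|n\pm j|$, Eq. (14) gives

$$|\theta'-(n\pm j)\beta|=O(c\beta|n\pm j|).$$

For small $c$ we thus have $|\theta'|\ge\beta|n\pm j|/2$, and Eq. (13) gives $|\langle e^{i\theta}\rangle|\le16G/[\beta(n\pm j)^2]$. All these terms together contribute $O(|g|^2G/\beta)$.

There remain the terms with $j=n$ and the minus sign. For $k=0$ they are real and drop out of Eq. (15). For $k=n$ they give

$$-2\sum_{n\le n_0}\frac{|g_n|^2}{n^2}\Big\langle\sin[\Theta_n(s)-\Theta_n(s-n)]\Big\rangle .$$

Extending this sum to all $n$ costs $O(|g|^2/n_0)$, which is within the stated error. By Eq. (14), the argument of the sine is $n^2\beta+O(n|g|\Lambda+n^2|g|G)$. Replacing it by $n^2\beta$ costs

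$$O\Big(|g|^3\Lambda^2+\frac{|g|^3G}{1-x}\Big)=O(|g|^2G),$$

because $(1-x)\Lambda^2$ is bounded. ∎

For $\beta\ll(1-x)^2$ one has $S_x\simeq\beta/(1-x^2)$. This is the second-order effect of Ref. [8]. It always slows the inspiral, and it grows without bound as $x\to1$. The full result behaves differently.

- It is bounded, $|S_x|\le\pi^2/6$. For the Planck-scale example with $x=0.9$, the stationary value is too large by a factor of at least 4 at 20 Hz, and at least 50 at 40 Hz.
- It is odd and $2\pi$-periodic in $\beta$, and vanishes at multiples of $\pi$. At $\beta=3\pi/2$ it equals $-\sum_{n\ \rm odd}x^{2n-2}/n^2$, so the surface speeds up the inspiral.
- It differs from $S_1$ by at most $\sum(1-x^{2n-2})/n^2=O((1-x)\Lambda)$.

For a nearly perfect mirror with $|g|\Lambda\ll1-x\ll1$, at fixed $\beta$, part (b) therefore gives

$$\langle\dot\omega\rangle_{\rm ECO}-\dot\omega_{\rm BH}\simeq-\frac{2\eta^2|\mathcal R|^2}{\tau^2}\sum_{n=1}^\infty\frac{\sin(n^2\dot\omega_{\rm BH}\tau^2)}{n^2}.\tag{16}$$

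The sum is Riemann's function. It is continuous, and is differentiable only where its argument is $\pi$ times a ratio of odd integers [16].

We now ask whether a BH with other parameters can imitate the ECO. A smooth change of phase may be largely absorbed by the masses [9], so we rely only on the modulation.

The sidebands lie within $O(\varepsilon/M)$ of the carrier frequency. At leading order, whitening by a smooth noise spectrum therefore only changes the slowly varying amplitude $\mathcal A$ of the carrier. For the whitened dominant harmonic we write the matched-filter norm as $\|h\|^2=\varepsilon\int|h|^2ds$. Then $d\rho^2=\varepsilon|\mathcal A|^2ds$ is the squared signal-to-noise ratio (SNR) accumulated by the carrier, which we hold fixed as $\varepsilon\to0$.

Call $h_T=B(s)e^{-i\Phi_T(s)}$ a *smooth chirp* if $B$ is bounded and $B'$ and $\Phi_T'''$ tend to zero uniformly as $\varepsilon\to0$. A bounded number of intervals of total length $o(1/\varepsilon)$ may be excepted, to allow for a merger. This class contains the dominant harmonic of quasi-circular, non-precessing BH inspirals with any spins and with masses of the same order as the signal's. It also contains their smooth modifications by tides, an environment or another theory of gravity.

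**Result 3.** *On any band where Result 1 applies, every smooth chirp satisfies*

$$\liminf_{\varepsilon\to0}\|h-h_T\|^2\ \ge\ \rho_{\rm res}^2\equiv\int\Big(\sum_k|U_k|^2-\max_k|U_k|^2\Big)\,d\rho^2 .\tag{17}$$

*Proof.* Divide the signal into windows of length $\ell$. Discard those that meet the initial transient or an excepted interval. On each remaining window, $h_T$ is a constant times the exponential of a quadratic phase, up to $o(1)$. Minimizing over that constant gives

$$\langle|h-h_T|^2\rangle\ge|\mathcal A|^2\big(\langle|U|^2\rangle-|\langle Ue^{iQ}\rangle|^2\big)-o(1),$$

for some real quadratic polynomial $Q(s)$. As $\ell\to\infty$, $\langle|U|^2\rangle\to\sum|U_k|^2$. Also

$$\langle Ue^{iQ}\rangle=\sum_kU_k\langle e^{i(ky+Q)}\rangle .$$

If $|Q''|\ge\ell^{-3/2}$, the Fresnel bound $|\int e^{i\theta}ds|=O(|\theta''|^{-1/2})$ for a quadratic phase makes every average $O(\ell^{-1/4})$.

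Otherwise $Q'$ varies by at most $\ell^{-1/2}$ across the window. For large $\ell$, all $k$ but at most one then have $|kb+Q'|\ge b/4$ throughout, and their averages are $O(1/\ell)$.

In both cases $|\langle Ue^{iQ}\rangle|\le\max|U_k|+O(\ell^{-1/4})$, because $\sum|U_k|$ is finite. Sum over the windows, and let first $\varepsilon\to0$ and then $\ell\to\infty$. ∎

For weak modulation the largest coefficient is $U_0$, and Eq. (11) gives, at leading order,

$$\rho_{\rm res}^2=\int\sum_n\Big(\Big|\frac{g_n}{n^2\beta}\Big|^2+\Big|\mu_n+\frac{ig_n}{n^2\beta}\Big|^2\Big)d\rho^2
\simeq2\int\frac{\eta^2|\mathcal R|^2}{\beta^2}\sum_n\frac{x^{2n-2}}{n^4}\,d\rho^2 .\tag{18}$$

The last form neglects the leaking echoes. Their relative size is about $|\mathcal T_{\rm BH}|\beta/\sqrt\eta$, which is $O(v^5\beta)$ for a spinning object. Whatever their size, the advanced copies supply half of the last expression. The final sum lies between 1 and $\pi^4/90\simeq1.08$, so even sharp cavity resonances add at most 8% to $\rho_{\rm res}^2$.

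Let $\rho$ be the SNR in the band, and define $f_*^{-4}=\rho^{-2}\int f^{-4}d\rho^2$. For constant $|\mathcal R|$, Eqs. (1) and (18) show that the residual exceeds a chosen level $\rho_*$ once

$$|\mathcal R|\gtrsim\frac{768\pi^2}{5\sqrt2}\,\frac{\rho_*}{\rho}\,\frac{q\,(f_*\tau)^2}{|\chi|(1+3\chi^2)} .\tag{19}$$

This condition is sufficient, since the secular term (12) may add information. For the binary of Sec. II and $\rho_*=3$, some illustrative values are:

| $\tau$ | $\rho$ | $f_*$ | Threshold on the reflectivity |
|---|---|---|---|
| $100M$ | 130 | 20 Hz | 0.15 |
| $607M$ | 130 | 20 Hz | above 1 |
| $607M$ | 1000 | 10 Hz | 0.18 |

The first row uses the surface and the SNR of Ref. [4], although the detection criterion is different. It is only indicative, because the band then contains few periods of the modulation. The other rows show that sensitivity at $r_0^*=-50M$ does not carry over to a Planck-scale surface. There the modulation calls for the high SNR and low frequencies of the Einstein Telescope or Cosmic Explorer.

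The Fisher errors follow from the terms $n=1$ of Eq. (11), at leading order in $\mathcal R$. Products of different copies oscillate and drop out, so the BH parameters decouple. Derivatives with respect to $\ln|\mathcal R|$, $\arg\mathcal R$ and $\tau$ multiply the delayed and advanced copies by $1$, $\pm i$ and $\pm ip$, respectively. Inverting the resulting matrix gives

$$\frac{\sigma_{|\mathcal R|}}{|\mathcal R|}=\frac1{\rho_{\rm res}},\qquad\sigma_\tau=\frac1{\rho_{\rm res}\,\sigma_\omega},\tag{20}$$

where $\sigma_\omega$ is the standard deviation of $\omega$ weighted by the integrand of Eq. (18).

## V. Conclusions

For EMRBs in the band of ground-based detectors, the frequency changes appreciably while radiation is stored in the cavity of an ECO. The stationary flux must then be replaced by the delay equation (4). We solved this equation to all orders under condition (7), and obtained its leading secular effect, Eq. (12), with controlled errors. That effect reduces to the known stationary term as $\beta\to0$. Elsewhere it is bounded, takes both signs, and approaches Riemann's function for a nearly perfect mirror.

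The waveform (11) contains delayed and advanced copies of the inspiral. Equation (17) shows that no smooth template can absorb them, which replaces the grid check of Ref. [4] by a proof. The resulting threshold (19) falls in proportion to $q/\rho$ and has no floor at $|\mathcal R|\simeq0.5$.

The analysis has limits. It is asymptotic in $M/\tau$, and assumes a quasi-circular equatorial orbit and a fixed surface. We have not evaluated the constants in Result 2(b). A mirror so good that $1-x\lesssim\eta$ is not covered, since a resonance can then change the flux by a factor of order unity. Sharpening the estimates of Sec. IV requires strong-field values of $\eta$ and $\beta$ and a detector noise curve, but no flux computation beyond that for a BH.
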